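\documentclass[parskip=half,bibliography=totoc]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short construction of quaternionic K\"ahler manifolds with finite volume ends}
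\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cort\'es, R\"oser and Thung found complete, aspherical, locally inhomogeneous quaternionic K\"ahler manifolds of dimension $4$ and $8$ with an end of finite volume, as well as analogues with cross-sections of finite volume in every dimension $4n$. We give a short proof of their theorems which uses no results about the $c$-map. The metric is written in terms of one indefinite Hermitian form, so that its symmetries are visible. The quaternionic K\"ahler property follows from three exterior derivatives, and local inhomogeneity from a single totally geodesic surface.

\emph{Keywords: quaternionic K\"ahler manifolds, ends of finite volume, cohomogeneity one, arithmetic lattices}\par
\emph{MSC classification: 53C26.}
\end{abstract}

\tableofcontents

\section{Introduction}

Among the holonomy groups in Berger's list \cite{Ber1955}, the group $\Sp(n)\Sp(1)$ is the one which forces a metric to be Einstein without forcing it to be Ricci-flat. A Riemannian manifold of dimension $4n\geq 8$ is called quaternionic K\"ahler if its holonomy lies in this group. In dimension four one asks instead that the metric be Einstein and half-conformally flat.

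Examples of negative scalar curvature and finite volume arise as quotients of symmetric spaces by lattices \cite{Bor1963}. It is natural to ask how much of this behavior survives without local symmetry. Cort\'es, R\"oser and Thung \cite{CRT} showed that an end of finite volume can occur on a complete quaternionic K\"ahler manifold which is not even locally homogeneous. The purpose of this article is to give a short proof of their two main theorems.

The first involves the following Fuchsian groups. Let $b$ be a prime and let $a$ be a positive integer which is not a square modulo $b$. Put
\begin{equation}\label{eq:order}
	\mathcal O_{a,b}=\left\{\begin{pmatrix}x&\bar y\\ y&\bar x\end{pmatrix}:\ x\in\Z+i\sqrt{ab}\,\Z,\ \ y\in\sqrt b\,\Z+i\sqrt a\,\Z\right\}.
\end{equation}
This ring is the standard order of the rational quaternion algebra $\big(\frac{a,b}{\Q}\big)$. That algebra is a division algebra, and consequently $\bar\Gamma_{1,a,b}=\{A\in\mathcal O_{a,b}:\det A=1\}$ is a co-compact lattice in $\SU(1,1)$ \cite[Ch.~5]{Kat1992}.

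\begin{thm}[{\cite[Thm.~1.1]{CRT}}]\label{thm:A}
	In dimensions $4$ and $8$ there are complete, locally inhomogeneous quaternionic K\"ahler manifolds $X\cong\R\times K$ of negative scalar curvature, with $K$ compact and aspherical, such that one end of $X$ has finite volume and the other has infinite volume.
	\begin{itemize}
		\item In dimension $4$, $K$ is a nilmanifold.
		\item In dimension $8$, every pair $(a,b)$ as above gives an example with $\pi_1(K)\cong(\Gamma_1\ltimes\Gamma_2)/\Z$. Here the lattice $\Gamma_1\subset\widetilde{\SU}(1,1)$ is the preimage of a normal subgroup of finite index in $\bar\Gamma_{1,a,b}$, the group $\Gamma_2$ is a lattice in $\Heis_5$, and $\Z$ is a central subgroup which is diagonal, that is, meets both factors trivially.
	\end{itemize}
\end{thm}

The second theorem covers all dimensions, but allows $K$ to be non-compact.

\begin{thm}[{\cite[Thm.~1.2]{CRT}}]\label{thm:B}
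	For every $n\geq1$ there are infinitely many pairwise non-isomorphic lattices $\bar\Gamma\subset\SU(1,n-1)\ltimes\Heis_{2n+1}$, each of which gives a complete, locally inhomogeneous quaternionic K\"ahler $4n$-manifold $X\cong\R\times K$ of negative scalar curvature with the following properties.
	\begin{itemize}
		\item The fibers $\{t\}\times K$ are aspherical and have finite volume.
		\item The fundamental group is an infinite cyclic extension
		\begin{equation}\label{eq:extension}
			1\to\Z\to\pi_1(K)\to\bar\Gamma/Z\to1,
		\end{equation}
		where $Z$ is the intersection of $\bar\Gamma$ with the center of $\Heis_{2n+1}$.
		\item For every $t_0\in\R$, the volume of $\{t>t_0\}$ is finite and that of $\{t<t_0\}$ is infinite.
	\end{itemize}
\end{thm}

In \cite[Thm.~1.2]{CRT} the fundamental group is called an infinite cyclic extension of $\bar\Gamma$. As in the construction given there, this refers to the quotient through which $\bar\Gamma$ acts effectively, and \eqref{eq:extension} makes that explicit. The quotient is needed: for $n=1$, an extension of the lattice itself by $\Z$ has cohomological dimension four, whereas $\dim K=3$.

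We use the same metrics as \cite{CRT} and, up to scaling and finite index, lattices from the same families. The metrics are one-loop deformed $c$-map metrics \cite{RSV2006}. In \cite{CRT} their basic properties are taken from earlier work: the quaternionic K\"ahler property from the HK/QK correspondence \cite{ACDM2015}, completeness from \cite{CDS2017}, and local inhomogeneity from computations of the curvature tensor \cite{CST2021,CST2022} (see also \cite{CGS2023}). The group action is then built by twisting Killing fields, computing their brackets and integrating them. After this the kernel of the action is determined, its image is shown to be closed, and Selberg's lemma is applied to obtain a free action.

Here the three basic properties are proved directly, the action is given by a one-line formula, and the quotient is recognized as a fiber bundle over a complex hyperbolic manifold. No curvature computation is needed for local inhomogeneity: it reduces to the fact that a certain rational function is not a polynomial. Only general results on Riemannian geometry and arithmetic groups are quoted.

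Several ingredients have precedents. Realizing deformed $c$-map spaces over the special K\"ahler cone, where automorphisms act naturally, is due to Mantegazza and Saha \cite{MS2022}, and our model is a special case of theirs. Cort\'es, Gil-Garc\'ia and Thung \cite{CGT2024} also work with group actions in place of Killing fields. Verifying the quaternionic K\"ahler property through the $\Sp(1)$-connection goes back to Ferrara and Sabharwal \cite{FS1990}; for the deformed metrics see \cite{Dyc2015}. The principle behind our inhomogeneity argument is classical \cite[Ch.~VII, \S8]{KN1969}, although we have not seen it applied to these metrics. Finally, Cort\'es \cite{Cor2022} has given a short construction of different examples with a finite volume end, in all dimensions $4n\geq8$, using the same criterion of Swann as we do. Those examples fiber over products of K3 surfaces and are not aspherical, so they do not yield the theorems above.

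Section~\ref{sec:prelim} contains two general lemmata. In Section~\ref{sec:metric} we define the metric and establish its properties. In Section~\ref{sec:quotients} we take quotients and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

Both lemmata in this section are known. We include their short proofs.

\subsection{A criterion for quaternionic K\"ahler metrics}

Let $p_m,q_m$, $0\leq m\leq n-1$, be complex one-forms on a connected $4n$-manifold whose real and imaginary parts form a coframe. They define an almost hyper-Hermitian structure with metric and fundamental forms
\begin{equation}\label{eq:standard}
	\begin{gathered}
	g=\sum_m\big(\abs{p_m}^2+\abs{q_m}^2\big),\\
	\omega_1=\frac i2\sum_m(p_m\wedge\bar p_m+q_m\wedge\bar q_m),\qquad
	\omega_2+i\omega_3=\sum_m p_m\wedge q_m.
	\end{gathered}
\end{equation}
Let $Q$ be the bundle spanned by the $\omega_j$. A theorem of Swann \cite{Swa1991} says that, for $n\geq2$, the bundle $Q$ is parallel if $\sum\omega_j\wedge\omega_j$ is closed and the $\omega_j$ generate a differential ideal. In that case $g$ is quaternionic K\"ahler.

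\begin{lem}[cf.~\cite{Dyc2015}]\label{lem:criterion}
	Suppose that there are a real one-form $\theta_1$ and a complex one-form $\theta$ with
	\begin{equation}\label{eq:criterion}
		\omega_1=\d\theta_1+i\,\theta\wedge\bar\theta,\qquad
		\omega_2+i\omega_3=\d\theta+2i\,\theta_1\wedge\theta .
	\end{equation}
	Then $g$ is quaternionic K\"ahler with non-zero scalar curvature.
\end{lem}
\begin{proof}
	Write $\theta=\theta_2+i\theta_3$. Then \eqref{eq:criterion} says that $\omega_j=\d\theta_j+2\theta_k\wedge\theta_l$ for cyclic permutations $(j,k,l)$ of $(1,2,3)$. Hence
	\begin{equation}\label{eq:domega}
		\d\omega_j=2(\theta_l\wedge\omega_k-\theta_k\wedge\omega_l).
	\end{equation}
	For $n\geq2$ this implies both of Swann's hypotheses, so $Q$ is parallel. For $n=1$ the bundle $Q=\Lambda^+$ is parallel in any case. Thus $\nabla\omega_j=2(\theta'_l\otimes\omega_k-\theta'_k\otimes\omega_l)$ for some one-forms $\theta'_j$.

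	By \eqref{eq:domega}, the differences $\delta_j=\theta_j'-\theta_j$ satisfy $\delta_l\wedge\omega_k=\delta_k\wedge\omega_l$. Restrict to the four-dimensional subspace dual to one pair $(p_m,q_m)$. There the operators $J_k=*(\,\cdot\wedge\omega_k)$ on one-forms are anticommuting complex structures. For distinct $j,k,l$, the expression $J_jJ_k\delta_l$ is therefore skew in $j,k$ and symmetric in $k,l$, so it vanishes. We conclude that $\theta'_j=\theta_j$, and the curvature of $Q$ is
	\[
		R\,\omega_j=2(\omega_l\otimes\omega_k-\omega_k\otimes\omega_l).
	\]
	For $n\geq2$, vanishing scalar curvature would force $Q$ to be flat \cite[Ch.~14]{Bes1987}, which it is not. For $n=1$, the formula says that the $\Lambda^+$-component of the curvature operator vanishes on $\Lambda^-$ and is a non-zero multiple of the identity on $\Lambda^+$. This means that $g$ is Einstein, $W^+=0$ and the scalar curvature is non-zero \cite[Ch.~1]{Bes1987}.
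\end{proof}

\subsection{An obstruction to local homogeneity}

\begin{lem}[cf.~{\cite[Ch.~VII, \S8]{KN1969}}]\label{lem:surface}
	A connected totally geodesic surface $\Sigma$ in a complete, locally homogeneous Riemannian manifold has constant curvature.
\end{lem}
\begin{proof}
	By Singer's theorem \cite{Sin1960}, the universal covering of such a manifold is homogeneous. So every tangent vector of $\Sigma$ is the value of a local Killing field $Y$ of the ambient manifold. Since the second fundamental form vanishes, the tangential part $Y^\top$ satisfies $g(\nabla_UY^\top,U)=g(\nabla_UY,U)=0$ for all $U\in T\Sigma$. Thus $Y^\top$ is a Killing field of $\Sigma$ and annihilates its Gauss curvature.
\end{proof}

\section{The metric associated with complex hyperbolic space}\label{sec:metric}

\subsection{The quaternionic K\"ahler structure}

Fix $n\geq1$ and $c>0$. Equip $\CC^n$ with the Hermitian form $h(u,v)=u_0\bar v_0-\sum_{m=1}^{n-1}u_m\bar v_m$, and put
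\[
	S=\{z\in\CC^n:h(z,z)=1\},\qquad M=\R_{>0}\times S\times\CC^n .
\]
Points of $M$ are written $(\rho,z,w)$. The map $z\mapsto(z_0/\abs{z_0},z_1,\dots,z_{n-1})$ identifies $S$ with $S^1\times\CC^{n-1}$. We use $z_*=(1,0,\dots,0)$ as its base point.

The form $-h$ is positive definite on $z^\perp$. The Gram--Schmidt process gives an orthonormal basis $e_1,\dots,e_{n-1}$ of $(z^\perp,-h)$ which depends smoothly on $z\in S$. Define one-forms on $M$ by
\[
	\d z=i\alpha\,z+\sum_{m=1}^{n-1}\xi_me_m,\qquad
	\d w=\sigma z+\sum_{m=1}^{n-1}\eta_me_m,\qquad
	\tau=c\,\alpha-\Im h(\d w,w).
\]
Thus $i\alpha=h(\d z,z)$ and $\sigma=h(\d w,z)$, and $\alpha$ is real because $h(z,z)=1$. Since $c\neq0$, the forms $\d\rho$, $\tau$ and the real and imaginary parts of $\sigma,\xi_m,\eta_m$ are a coframe of $M$. We abbreviate $\abs\xi^2=\sum\abs{\xi_m}^2$, $\eta\wedge\bar\xi=\sum\eta_m\wedge\bar\xi_m$, and so on. These sums do not depend on the choice of the $e_m$. The tensor $\abs\xi^2$ is the pull-back of the metric of complex hyperbolic space $B=S/\UU(1)$, which is a point if $n=1$.

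With $r=\sqrt{\rho+c}$ and $f=\sqrt{(\rho+2c)/(\rho+c)}$, we define a Riemannian metric on $M$ by
\begin{equation}\label{eq:metric}
	g=\frac{f^2}{4\rho^2}\,\d\rho^2+\frac{1}{f^2\rho^2}\,\tau^2+\frac{\rho+2c}{\rho^2}\,\abs\sigma^2+\frac{\rho+c}{\rho}\,\abs\xi^2+\frac1\rho\,\abs\eta^2 .
\end{equation}

\begin{rem}
	The universal covering of $(M,g)$ is the space $(\bar N_n,g^c)$ of \cite{CRT}. In the coordinates used there, $z=e^{i\tilde\phi/2c}(1-\lVert X\rVert^2)^{-1/2}(1,-\bar X)$ and $w=\sqrt2\,(w^0,\dots,w^{n-1})$. We will not need this identification.
\end{rem}

\begin{prop}\label{prop:QK}
	The metric $g$ is quaternionic K\"ahler with non-zero scalar curvature.
\end{prop}
\begin{proof}
	For $\CC^n$-valued functions $u,v$ we have $\d\big(h(\d u,v)\big)=-\d u_0\wedge\d\bar v_0+\sum_{m\geq1}\d u_m\wedge\d\bar v_m$. At each point, the right-hand side may equally be computed from the components of $\d u$ and $\d v$ in the $h$-orthonormal basis $(z,e_1,\dots,e_{n-1})$. Taking $(u,v)=(z,z)$, $(w,z)$ and $(w,w)$ gives
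	\begin{equation}\label{eq:three}
		\begin{gathered}
		\d\alpha=-i\,\xi\wedge\bar\xi,\qquad
		\d\sigma=-i\,\alpha\wedge\sigma+\eta\wedge\bar\xi,\\
		\d\tau=-ic\,\xi\wedge\bar\xi-i\,\sigma\wedge\bar\sigma+i\,\eta\wedge\bar\eta .
		\end{gathered}
	\end{equation}
	Put
	\[
		\theta_1=\frac12\Big(\alpha+\frac\tau\rho\Big),\qquad\theta=\frac r\rho\,\sigma .
	\]
	From \eqref{eq:three} and $(r/\rho)'=-rf^2/(2\rho^2)$ we obtain
	\begin{align*}
		2(\d\theta_1+i\,\theta\wedge\bar\theta)
		&=i\,\frac{\rho+2c}{\rho^2}\,\sigma\wedge\bar\sigma-\frac{1}{\rho^2}\,\d\rho\wedge\tau+\frac i\rho\,\eta\wedge\bar\eta-i\,\frac{\rho+c}{\rho}\,\xi\wedge\bar\xi,\\
		\d\theta+2i\,\theta_1\wedge\theta
		&=\frac{r}{\rho^2}\,\sigma\wedge\Big(\frac{f^2}{2}\,\d\rho-i\tau\Big)+\frac r\rho\,\eta\wedge\bar\xi .
	\end{align*}
	Term by term, these are the forms $2\omega_1$ and $\omega_2+i\omega_3$ of \eqref{eq:standard} for the coframe
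	\[
		p_0=\frac{rf}{\rho}\,\sigma,\qquad
		q_0=\frac{f}{2\rho}\,\d\rho-\frac{i}{f\rho}\,\tau,\qquad
		p_m=\frac{\eta_m}{\sqrt\rho},\qquad
		q_m=\frac{r\,\bar\xi_m}{\sqrt\rho}\quad(m\geq1).
	\]
	The metric of this coframe is \eqref{eq:metric}, so Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{The isometric action and its consequences}

We realize $\Heis_{2n+1}$ as $\CC^n\times\R$ with the product $(v,s)(v',s')=(v+v',s+s'+\Im h(v',v))$. The unitary group $\UU(1,n-1)$ of $h$ acts on it by the automorphisms $(v,s)\mapsto(Av,s)$.

\begin{prop}\label{prop:action}
	The formulas
	\begin{equation}\label{eq:action}
		A\cdot(\rho,z,w)=(\rho,Az,Aw),\qquad
		(v,s)\cdot(\rho,z,w)=\big(\rho,\,e^{i(s+\Im h(w,v))/c}z,\,w+v\big)
	\end{equation}
	define an isometric action of $\UU(1,n-1)\ltimes\Heis_{2n+1}$ on $(M,g)$. Its orbits are the level sets of $\rho$.
\end{prop}
\begin{proof}
	The group laws follow by substitution. The metric was defined using only $h$, so it is preserved by $\UU(1,n-1)$. The element $(v,s)$ leaves $\d w$ unchanged and multiplies $z$ by a phase $e^{i\varphi}$ with $c\,\d\varphi=\Im h(\d w,v)$. It therefore preserves $\abs\sigma^2$, $\abs\xi^2$ and $\abs\eta^2$. It adds $\Im h(\d w,v)$ to both $c\,\alpha$ and $\Im h(\d w,w)$, so it also preserves $\tau$.

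	The Heisenberg group moves any point to one with $w=0$, and the matrix with columns $z,e_1,\dots,e_{n-1}$ is an element of $\UU(1,n-1)$ taking $z_*$ to $z$. This determines the orbits.
\end{proof}

\begin{prop}\label{prop:complete}
	The manifold $(M,g)$ is complete, has negative scalar curvature and is not locally homogeneous.
\end{prop}
\begin{proof}
	Since $g\geq\frac14(\d\log\rho)^2$, a Cauchy sequence stays in a slab $\{\rho_1\leq\rho\leq\rho_2\}$ with $\rho_1>0$. By Proposition~\ref{prop:action}, every point of the slab is moved by an isometry into the compact set $[\rho_1,\rho_2]\times\{(z_*,0)\}$. Hence there is an $\varepsilon>0$ such that all closed $\varepsilon$-balls centered in the slab are compact, and the sequence converges. As $M$ is complete, Einstein and non-compact, its non-zero scalar curvature is negative by Myers' theorem.

	The map $(\rho,z,w)\mapsto(\rho,z,-w)$ and the element $\diag(1,-1,\dots,-1)\in\UU(1,n-1)$ are isometries. Their common fixed point set
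	\[
		\Sigma=\{(\rho,e^{i\psi/c}z_*,0):\rho>0,\ \psi\in\R\}
	\]
	is therefore a totally geodesic surface. On $\Sigma$ the forms $\sigma,\xi_m,\eta_m$ vanish and $\tau=\d\psi$. In the coordinate $x=1/(2\rho)$, the induced metric is
	\[
		\frac{\d x^2}{F(x)}+F(x)\,\d\psi^2,\qquad F(x)=\frac1{f^2\rho^2}=4x^2\,\frac{1+2cx}{1+4cx}.
	\]
	A metric of this form has Gauss curvature $-F''/2$. The rational function $F$ has a pole at $x=-1/(4c)$, so $F''$ is not constant on any interval. By Lemma~\ref{lem:surface}, $(M,g)$ is not locally homogeneous.
\end{proof}

\section{Quotients and their ends}\label{sec:quotients}

\subsection{Arithmetic lattices and the associated quotients}

\begin{mydef}
	An \emph{admissible pair} $(\bar\Gamma_1,\Lambda)$ consists of a lattice $\Lambda\subset\CC^n$ with $\Im h(\Lambda,\Lambda)\subset2\pi c\,\Z$ and a torsion-free lattice $\bar\Gamma_1\subset\SU(1,n-1)$ which preserves $\Lambda$. For $n=1$ the group $\bar\Gamma_1$ is trivial.
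\end{mydef}

\begin{lem}\label{lem:lattices}\leavevmode
	\begin{enumerate}[\upshape(i)]
		\item For all integers $n,N\geq1$ there is an admissible pair with $\Lambda=\sqrt{2\pi cN}\,\Z[i]^n$.
		\item For $n=2$ and each of the groups $\bar\Gamma_{1,a,b}$, there is an admissible pair in which $\bar\Gamma_1$ is a normal subgroup of finite index in $\bar\Gamma_{1,a,b}$.
	\end{enumerate}
\end{lem}
\begin{proof}
	In case (i) we have $\Im h(\Lambda,\Lambda)=2\pi cN\Z$, and $\Lambda$ is preserved by $\Delta=\SU(1,n-1)\cap\GL(n,\Z[i])$. This is the group of integral points of a semi-simple group defined over $\Q$, so it is a lattice by the theorem of Borel and Harish-Chandra \cite{BHC1962}.

	In case (ii) let $\Delta=\bar\Gamma_{1,a,b}$. Since $\mathcal O_{a,b}$ is a ring, $\Delta$ preserves the lattice
	\[
		\mathcal O_{a,b}\,z_*=(\Z+i\sqrt{ab}\,\Z)\times(\sqrt b\,\Z+i\sqrt a\,\Z)
	\]
	of first columns in \eqref{eq:order}. On this lattice $\Im h$ takes values in $\sqrt{ab}\,\Z$. Let $\Lambda$ be its multiple by $(2\pi c/\sqrt{ab})^{1/2}$.

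	In both cases let $\bar\Gamma_1$ be the kernel of the action of $\Delta$ on $\Lambda/3\Lambda$, a normal subgroup of finite index. It is torsion-free by Minkowski's lemma \cite{Min1887}, which states that the kernel of $\GL(2n,\Z)\to\GL(2n,\Z/3\Z)$ has no torsion.
\end{proof}

An admissible pair determines lattices
\[
	\Gamma_2=\Lambda\times2\pi c\,\Z\subset\Heis_{2n+1},\qquad
	\bar\Gamma=\bar\Gamma_1\ltimes\Gamma_2\subset\SU(1,n-1)\ltimes\Heis_{2n+1}.
\]
The center $Z$ of $\Gamma_2$ is generated by $\nu=(0,2\pi c)$, which acts trivially on $M$ by \eqref{eq:action}. For $n\geq2$, let $\Gamma_1$ be the preimage of $\bar\Gamma_1$ in the universal covering group $\widetilde{\SU}(1,n-1)$; it is again a lattice. The kernel of $\widetilde{\SU}(1,n-1)\to\SU(1,n-1)$ is central and infinite cyclic. It is generated by the class $\zeta$ of the loop $\diag(e^{is},e^{-is},1,\dots,1)$, $0\leq s\leq2\pi$.

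\begin{prop}\label{prop:quotient}
	The group $\bar\Gamma/Z$ acts freely and properly discontinuously on $S\times\CC^n$. The quotient $K$ has the following properties.
	\begin{enumerate}[\upshape(i)]
		\item It is a circle bundle over a bundle of tori $\CC^n/\Lambda$ over $\bar\Gamma_1\backslash B$. In particular, it is compact if $\bar\Gamma_1$ is co-compact.
		\item It is aspherical, and its fundamental group is an extension \eqref{eq:extension}.
		\item If $n=1$, then $K=\Gamma_2\backslash\Heis_3$. If $n\geq2$, then $\pi_1(K)\cong(\Gamma_1\ltimes\Gamma_2)/\langle\zeta\nu^{-1}\rangle$.
	\end{enumerate}
\end{prop}
\begin{proof}
	The group $\bar\Gamma/Z=\bar\Gamma_1\ltimes\Lambda$ acts by automorphisms of the principal circle bundle $S\times\CC^n\to B\times\CC^n$. The induced action on the base is $([z],w)\mapsto([Az],Aw+v)$. Being discrete and torsion-free, $\bar\Gamma_1$ acts freely and properly discontinuously on $B$, and so does $\Lambda$ on $\CC^n$. The same is therefore true of $\bar\Gamma_1\ltimes\Lambda$ on $B\times\CC^n$, and hence on $S\times\CC^n$. This also proves (i). Part (ii) follows because the covering space $S\times\CC^n$ of $K$ is diffeomorphic to $S^1\times\R^{4n-2}$.

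	If $n=1$, then $\Heis_3$ acts transitively on $S\times\CC$ with stabilizer $Z$, so $K=\Gamma_2\backslash\Heis_3$. If $n\geq2$, lift \eqref{eq:action} to an action of the simply connected group $\widetilde{\SU}(1,n-1)\ltimes\Heis_{2n+1}$ on the universal covering of $S\times\CC^n$. The loop defining $\zeta$ and the path $(0,cs)$ from the identity to $\nu$ both move $(z_*,0)$ along the loop $(e^{is}z_*,0)$, which generates $\pi_1(S\times\CC^n)$. So $\zeta$ and $\nu$ act as the same generator of the deck group. The image of $\Gamma_1\ltimes\Gamma_2$ thus consists of all lifts of elements of $\bar\Gamma/Z$, and these form $\pi_1(K)$. An element of the kernel acts trivially on $S\times\CC^n$ and hence has the form $\zeta^j\nu^k$. Such an element lies in the kernel exactly when $j+k=0$.
\end{proof}

\subsection{The volume of the quotients}

By Proposition~\ref{prop:quotient}, $X=\bar\Gamma\backslash M=\R_{>0}\times K$ is a manifold, to which $g$ descends. We identify it with $\R\times K$ by $t=\log\rho$.

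\begin{prop}\label{prop:volume}
	Each fiber $\{t\}\times K$ has finite volume. For every $t_0\in\R$, the domain $\{t>t_0\}\subset X$ has finite volume and the domain $\{t<t_0\}$ has infinite volume.
\end{prop}
\begin{proof}
	Let $\mu$ be the volume measure of the metric $\tau^2+\abs\sigma^2+\abs\eta^2+\abs\xi^2$ on $K$. We integrate along the two fibrations of Proposition~\ref{prop:quotient}(i), which are Riemannian submersions for this metric. The circles have length $2\pi c$. On the tori, $\abs\sigma^2+\abs\eta^2$ induces Lebesgue measure, because $\abs{\det(z,e_1,\dots,e_{n-1})}=1$. Hence
	\[
		\mu(K)=2\pi c\,\vol(\CC^n/\Lambda)\,\vol(\bar\Gamma_1\backslash B)<\infty .
	\]
	By \eqref{eq:metric}, the volume measure of each fiber is a constant multiple of $\mu$, and that of $X$ is
	\[
		\frac{(\rho+c)^{n-1}(\rho+2c)}{2\rho^{2n+2}}\,\d\rho\,\d\mu .
	\]
	The density is $O(\rho^{-n-2})$ as $\rho\to\infty$ and is everywhere at least $\frac12\rho^{-n-2}$. So it is integrable at $\infty$ but not at $0$.
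\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
	For every admissible pair, $M\to X$ is a Riemannian covering. By Propositions~\ref{prop:QK} and~\ref{prop:complete}, $X$ is a complete, locally inhomogeneous quaternionic K\"ahler manifold of negative scalar curvature. Its topology and volume are described by Propositions~\ref{prop:quotient} and~\ref{prop:volume}.

	For Theorem~\ref{thm:A}, use Lemma~\ref{lem:lattices}(i) with $n=1$ and Lemma~\ref{lem:lattices}(ii). In both cases $K$ is compact and connected, so $X$ has exactly two ends. For $n=2$, the subgroup $\langle\zeta\nu^{-1}\rangle\cong\Z$ is central and meets $\Gamma_1$ and $\Gamma_2$ trivially.

	For Theorem~\ref{thm:B}, use Lemma~\ref{lem:lattices}(i) with $N=1,2,\dots$. It remains to recover $N$ from the abstract group $\bar\Gamma$. For $n\geq2$ the lattice $\bar\Gamma_1$ is Zariski dense in the non-compact simple group $\SU(1,n-1)$, by Borel's density theorem \cite{Bor1960}. A nilpotent normal subgroup of $\bar\Gamma_1$ therefore lies in the finite center of $\SU(1,n-1)$, and is trivial since $\bar\Gamma_1$ is torsion-free. So $\Gamma_2$ is the largest nilpotent normal subgroup of $\bar\Gamma$, as is also clear for $n=1$. The commutator of $(v,s)$ and $(v',s')$ is $(0,2\Im h(v',v))$. Hence $[\Gamma_2,\Gamma_2]$ has index $2N$ in the center of $\Gamma_2$, which determines $N$.
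\end{proof}

\end{document}
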